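\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\title{Structure Theory for Separable Superintegrable Systems\\ of Any Order and Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalnins, Kress, Miller and Post proved polynomial closure for 2D second order superintegrable systems with 1-parameter potentials. We prove a closure theorem with no restriction on the dimension or the order. Suppose that a separable superintegrable system with algebraic coefficients has a Liouville torus or, more generally, that its separation differentials have at most simple poles. Then the algebra of all its polynomial constants of the motion is finitely generated once an explicit polynomial in the Hamiltonian is inverted, and it is Gorenstein with rational singularities. No inversion is needed for orthogonally separable systems on the real $n$-sphere, or for the standard representatives of the 2D 1-parameter systems. A 3D example shows that the condition on the poles cannot be omitted.
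\end{abstract}

\section{Introduction}

A classical Hamiltonian $\cH=\sum g^{ij}p_ip_j+V(\mathbf x)$ on a real or complex local Riemannian manifold of dimension $n\ge2$ is superintegrable if it has $2n-1$ functionally independent symmetries (constants of the motion) that are polynomial in the momenta. We place no bound on their orders. The polynomial symmetries form a Poisson algebra $\cA$. We say that $\cA$ \emph{closes polynomially} if it is finitely generated as a commutative algebra. Then every symmetry, and in particular every bracket of generators, is a polynomial in the generators, and finitely many relations imply all the others.

Kalnins, Kress, Miller and Post \cite{KKMP} treated the case of $n=2$, a 1-parameter potential and four linearly independent second order symmetries. They showed that there is a Killing vector, that the first and second order symmetries close at order three, and that these obey one relation of order four. They asked for methods that extend to $n>2$ and to higher order. Their proof bounds the number of symmetries of orders three and four, so it depends on knowing where closure should occur.

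Here we give a mechanism for closure that needs no such knowledge. We consider separable systems with algebraic coefficients, trigonometric and elliptic functions being allowed through the choice of coordinates. Each separated equation defines an algebraic curve, and the derivatives of $p_i\,dx_i$ with respect to the separation constants other than $\cH$ are differentials on it. We say that the system is of \emph{logarithmic type} if these differentials have at most simple poles. Our main result, Theorem~\ref{main}, is that in every dimension and for every order
\[
\text{logarithmic type}\quad\Longrightarrow\quad \cA[1/\delta(\cH)]\ \text{is finitely generated}.
\]
Here $\delta$ is a nonzero polynomial in one variable, read off from the separated equations, and it is often constant. The theorem concerns all symmetries, and not only those generated by a prescribed set. It does not give the orders of the generators, which \cite{KKMP} does in its case.

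Every real system in our class that has a Liouville torus is of logarithmic type. Thus bounded motion forces closure at all but finitely many energies (Corollary~\ref{bounded}). On the $n$-sphere neither boundedness nor an exception on the energy is needed (Corollary~\ref{sphere}).

For instance, the model example of \cite{KKMP} is
\[
\cH=p_\vartheta^2+\frac{\cL_2}{\sin^2\vartheta}+\frac{\alpha}{\cos^2\vartheta},\qquad \cL_2=p_\varphi^2 .
\]
In the coordinate $t=e^{i\varphi}$ the derivative of $p_\varphi\,d\varphi$ with respect to $\cL_2$ is a multiple of $dt/t$. Given superintegrability, this observation is all that the theorem requires, and $\delta=1$. We will see that the theorem applies with constant $\delta$ to a representative of each of the six St\"ackel classes in \cite{KKMP}. We treat classical systems only.

\section{Background}\label{background}

We work over $\C$ and allow symmetries to have meromorphic coefficients. A superintegrable system is \emph{algebraic} if, in some coordinates $\mathbf x$, the coefficients of $\cH$ and of $2n-1$ independent symmetries $f_1,\dots,f_{2n-1}$ are algebraic functions. This is assumed throughout. The first lemma refines a counting argument of Matveev \cite[Theorem 4]{Mat}.

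\begin{lemma}\label{finite}
The field of fractions $\cK$ of $\cA$ is a finite extension of $\C(f_1,\dots,f_{2n-1})$. The coefficients of all symmetries lie in one finite extension of $\C(\mathbf x)$.
\end{lemma}

\begin{proof}
The leading part of a symmetry of order $m$ is a Killing tensor, and these form a space of dimension $O(m^{2n-2})$ \cite{Tho}. So the symmetries of order at most $m$ form a space of dimension $O(m^{2n-1})$. If $N$ symmetries are linearly independent over $\C[f_1,\dots,f_{2n-1}]$, this dimension is at least $cNm^{2n-1}$ for large $m$, with $c>0$ independent of $N$. Hence $N$ is bounded, which proves the first claim. Giving the momenta general constant values and interpolating, we see that each symmetry has algebraic coefficients. The coefficients of finitely many generators of $\cK$ generate the required extension.
\end{proof}

Let $\Omega$ be the contraction of $\bigwedge_i dp_i\wedge dx_i$ with the Hamiltonian vector field of $\cH$. Then $df_1\wedge\dots\wedge df_{2n-1}=J\Omega$ for a function $J$. Both forms are invariant under the flow, so $J$ is a constant of the motion. It is polynomial, because the products $J\,\partial\cH/\partial p_i$ are polynomial and the $\partial\cH/\partial p_i$ have no common factor. Thus $\Omega$ is a rational form of top degree for the field $\cK$.

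By a \emph{valuation} of a function field we always mean a divisorial one, that is, the order of vanishing along a prime divisor on some smooth model. We call a valuation $v$ \emph{polar} if $\Omega$ has a pole along it. If $v'$ extends $v$ to a finite extension, with ramification index $e$, then
\begin{equation}\label{ram}
\ord_{v'}\Omega+1=e\,(\ord_v\Omega+1).
\end{equation}
So $v'$ is polar if and only if $v$ is.

We call the system \emph{separable} if, in the coordinates above, there are independent symmetries $\cL_1=\cH,\cL_2,\dots,\cL_n$ with
\begin{equation}\label{sep}
p_i^2=R_i(x_i;\cL_1,\dots,\cL_n),\qquad i=1,\dots,n,
\end{equation}
where $R_i$ is polynomial in the $\cL_j$. Here $x_i$ and the coefficients of $R_i$ are rational functions on a smooth projective curve $C_i$, and the coefficients of the $\cL_j$ lie in $K=\C(C_1\times\dots\times C_n)$. Orthogonal (St\"ackel) separation is the case where each $R_i$ has degree one. The definition also includes nonorthogonal separation in which the $R_i$ are quadratic in the momenta of ignorable coordinates.

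Put $\cA_0=\cA\cap K[\mathbf p]$ and let $\cK_0$ be its field of fractions. The conjugates over $K$ of a symmetry commute with $\cH$. Hence $\cA$ is integral over $\cA_0$, and $\cK$ is finite over $\cK_0$.

Write $\partial_j=\partial/\partial\cL_j$ and define the separation differentials
\[
\theta_{ij}=\frac{\partial_jR_i}{2p_i}\,dx_i,\qquad \theta_j=\sum_i\theta_{ij}.
\]
Then $\sum dp_i\wedge dx_i=\sum d\cL_j\wedge\theta_j$. On a level set of $(\cL_1,\dots,\cL_n)$ the $\theta_j$ are dual to the Hamiltonian fields of the $\cL_j$. In particular $\theta_2,\dots,\theta_n$ vanish on trajectories, and
\begin{equation}\label{Omega}
\Omega=\pm\, d\cL_1\wedge\dots\wedge d\cL_n\wedge\theta_2\wedge\dots\wedge\theta_n .
\end{equation}
Since $\partial\cH/\partial p_i\neq0$, deleting any one row from the matrix $(\theta_{ij})_{j\ge2}$ leaves a nonzero determinant.

Let $t$ be a local parameter at $P\in C_i$, and write $p_i\,dx_i=\xi\,dt/t$. Then \eqref{sep} becomes
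\begin{equation}\label{rho}
\xi^2=\rho(t;\cL),\qquad \rho=R_i\Big(t\frac{dx_i}{dt}\Big)^2,\qquad \theta_{ij}=\frac{\partial_j\rho}{2\xi}\,\frac{dt}{t}.
\end{equation}
We regard $\rho$ as a Laurent series in $t$ with coefficients in $\C[\cL]$. We call $P$ \emph{irregular} if $\ord_P\partial_j\rho<0$ for some $j\ge2$. There are finitely many irregular points. The system is of \emph{logarithmic type} if
\begin{equation}\label{log}
2\ord_P\partial_j\rho\ \ge\ \ord_P\rho,\qquad j=2,\dots,n,
\end{equation}
at every irregular point of $C_1,\dots,C_{n-1}$. At the other points \eqref{log} is automatic, so the condition says that the $\theta_{ij}$ with $i<n$, $j\ge2$ have at most simple poles. We may number the coordinates as we please, and we will see that the same condition then holds on $C_n$.

At an irregular point, \eqref{log} gives $\ord_P\rho<0$, and therefore $\ord_P\partial_j\rho>\ord_P\rho$ for all $j\ge2$. So the leading coefficient of $\rho$ is a nonzero polynomial $\delta_P(\cH)$ in $\cH$ alone. We set
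\begin{equation}\label{delta}
\delta=\prod_P\delta_P,
\end{equation}
the product being over the irregular points of $C_1,\dots,C_{n-1}$. If these curves have no irregular points, the system is of logarithmic type with $\delta=1$, whatever the potential.

\section{Review of known results}

Second order systems with nondegenerate potentials have closed quadratic algebras in dimension two and on conformally flat spaces of dimension three \cite{KKM}. For degenerate 3D potentials the quadratic algebra need not close in the same way \cite{KKM07}. At higher order, Kalnins and Miller obtained closure for families of 2D systems \cite{KM11}. For their 3D families the generators they constructed close, in general, only rationally \cite{KM12}. Structure relations are also known for particular $n$-dimensional models, see for example \cite{LMZ}. In arbitrary dimension, Matveev \cite{Mat} proved that every polynomial symmetry of a superintegrable metric depends algebraically on $2n-1$ independent ones. Algebraic dependence does not imply finite generation, which is an instance of Hilbert's fourteenth problem.

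Two of the ideas used below have earlier sources. Tsiganov \cite{Tsi} constructs superintegrable St\"ackel systems from addition theorems for the differentials $\theta_{ij}$, and Proposition~\ref{group} is a converse to that construction. The description of the intersection of a field with a normal affine ring as the ring of functions on an open variety goes back to Zariski and Nagata \cite{Nag}.

We use the following published results. A \emph{semi-abelian variety} is an extension of an abelian variety by an algebraic torus. Equivalently, it is a connected commutative algebraic group with no nontrivial vector subgroup.

\begin{itemize}
\item[(A)] (Birkar, Cascini, Hacon and McKernan \cite[Theorem 1.2]{BCHM}.) Let $X$ be a smooth variety, projective and birational over an affine variety $\Spec B$. Let $\Delta$ be a reduced divisor on $X$ with simple normal crossings, and put $D=K_X+\frac12\Delta$. Then $\bigoplus_{m\ge0}H^0(X,\lfloor mD\rfloor)$ is a finitely generated $B$-algebra. Its Proj, with the image of $\frac12\Delta$, is the log canonical model and is Kawamata log terminal. Such singularities are rational, hence Cohen--Macaulay \cite[Theorem 5.22]{KoMo}.

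\item[(B)] (Rosenlicht, see \cite[Chapter V]{Ser}.) Take finitely many regular 1-forms on a smooth affine curve over an algebraically closed field of characteristic zero. There is a morphism from the curve to a connected commutative algebraic group, a generalized Jacobian, such that differences of image points generate the group and the forms are pullbacks of invariant forms. If the forms have at most simple poles on the complete curve, the group can be taken semi-abelian. Conversely, invariant forms on a semi-abelian variety pull back to forms with at most simple poles.
\end{itemize}

We also use purity of the branch locus, and the fact that in characteristic zero a connected finite unramified cover of a connected commutative algebraic group is an isogenous group.

\section{A criterion for closure}

Separability is not needed in this section.

\begin{theorem}\label{criterion}
Let $\delta$ be any nonzero polynomial in one variable, and put $\cA_\delta=\cA[1/\delta(\cH)]$. Suppose that $\cA_\delta$ has a finitely generated subalgebra $B$ such that no polar valuation of $\cK$ is nonnegative on $B$. Then $\cA_\delta$ is finitely generated, and it is Gorenstein with rational singularities.
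\end{theorem}

\begin{proof}
The ring $\cA_\delta$ is integrally closed in $\cK$. Enlarging $B$, we may assume that $B$ is normal with field of fractions $\cK$. By Lemma~\ref{finite} there is a smooth affine variety $M$, with the $x_i$ as local coordinates everywhere, on which all symmetries have rational coefficients. We shrink $M$ so that $\cH$ is regular, the metric is nondegenerate, and the elements of $B$ are regular on
\[
\mathcal P=(M\times\C^n)\setminus\{\delta(\cH)=0\}.
\]
The polar divisor of a rational constant of the motion is invariant under the flow, whereas no divisor pulled back from $M$ is invariant. Hence $\cA_\delta=\cK\cap\cO(\mathcal P)$.

Restrict the valuations of the prime divisors of $\mathcal P$ to $\cK$, and let $\mathcal V$ be the set of nontrivial restrictions. These are again divisorial, they are nonnegative on $B$, and $\cA_\delta$ is the intersection of their valuation rings. The morphism $\mathcal P\to\Spec B$ is flat and surjective over a dense open set. Therefore $\mathcal V$ differs from the set of prime divisors of $\Spec B$ in finitely many elements.

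Choose a projective resolution $X\to\Spec B$ on which every element of $\mathcal V$ is a divisor. Let $\Delta$ be the sum of the finitely many prime divisors of $X$ that are not in $\mathcal V$. After further blowing up, $\Delta$ has simple normal crossings. We have
\[
\cA_\delta=\cO(X\setminus\Delta).
\]

By hypothesis $\Omega$ has no poles on $X$. It has no zero along an element of $\mathcal V$, because its pullback to $\mathcal P$ can vanish only where $\mathbf p=0$, a set of codimension $n\ge2$. Thus $K_X=\operatorname{div}\Omega$ is effective and supported in $\Delta$. The divisor $D=K_X+\frac12\Delta$ is then effective with support exactly $\Delta$, so
\[
\cA_\delta=\bigcup_{m\ge0}H^0(X,\lfloor mD\rfloor).
\]
This is a homomorphic image of the ring in (A), so it is finitely generated.

Moreover $\Spec\cA_\delta$ is the complement of the image of $D$ in the log canonical model. Its singularities are therefore rational and Cohen--Macaulay. Its canonical sheaf is generated by $\Omega$, so it is Gorenstein.
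\end{proof}

\section{The trajectories on a level set}

We now assume separability. Fix an algebraic closure of $K(\mathbf p)$, and let $k$ be the algebraic closure of $\C(\cL)$ in it. The compositum $kK(\mathbf p)$ is the function field of the generic level set $\Gamma=\Gamma_1\times\dots\times\Gamma_n$. Here $\Gamma_i$ is the smooth projective model over $k$ of the curve \eqref{sep}, or of one of its components.

Choose a finite nonempty subset of $C_i$ outside which $x_i$ is a local coordinate and $R_i$ is regular and not the zero polynomial. Let $\Gamma_i^0$ be the complement of its preimage in $\Gamma_i$, and put $\Gamma^0=\prod\Gamma_i^0$. The function $p_i$ is regular on $\Gamma^0_i$. So are the $\theta_{ij}$, because $\partial_jR_i$ vanishes to order at least $m-1$ at a zero of $R_i$ of order $m$.

\begin{proposition}\label{group}
There are a connected commutative algebraic group $G$ over $k$, of dimension $n-1$, and a dominant morphism $a\colon\Gamma^0\to G$ with the following properties.
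\begin{enumerate}
\item The forms $\theta_2,\dots,\theta_n$ are the pullbacks of a basis of invariant forms.
\item The field $k(G)$ is the field of rational constants of the motion on $\Gamma$.
\item The morphism $a$ is smooth outside a set of codimension at least two.
\end{enumerate}
If the system is of logarithmic type, $G$ can be taken semi-abelian.
\end{proposition}

\begin{proof}
Let $J_i$ be the group given by (B) for the forms $\theta_{i2},\dots,\theta_{in}$ on $\Gamma_i^0$. Then $\theta_2,\dots,\theta_n$ come from invariant forms on $\prod J_i$. Let $N$ be the largest connected algebraic subgroup on which they vanish. Put $G_1=(\prod J_i)/N$, and let $a=\sum a_i\colon\Gamma^0\to G_1$ be the sum of the maps from the factors.

By superintegrability the general trajectory in $\Gamma^0$ is an algebraic curve. The differences of its points generate a connected algebraic subgroup of $\prod J_i$, which is the image of a product of copies of the curve. The forms $\theta_2,\dots,\theta_n$ vanish on the curve, hence on this subgroup. So $a$ is constant on trajectories, and the closure $W$ of its image has dimension at most $n-1$.

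Let $W_i$ be the closure of the image of $\sum_{l\ne i}a_l$. It has dimension $n-1$, since the corresponding minor of $(\theta_{lj})_{j\ge2}$ is nonzero. Hence $W=W_i+a_i(\gamma)$ for every $\gamma\in\Gamma_i^0$. Thus $W$ is invariant under all the differences $a_i(\gamma)-a_i(\gamma')$. These generate $G_1$, so $W=G_1$. This gives the dimension and property 1 for $G_1$. It also shows that $G_1$ is a quotient of $J_1\times\dots\times J_{n-1}$, which can be taken semi-abelian in the logarithmic case.

The rational constants of the motion form a finite extension of $k(G_1)$. Let $G$ be the normalization of $G_1$ in it. We show that $G\to G_1$ is unramified. Fix $i$ and a general $\gamma\in\Gamma_i^0$. The generically finite map $a_i(\gamma)+\sum_{l\ne i}a_l$ factors through $G$. So if $Z$ is a component of the branch divisor of $G\to G_1$, then $Z-a_i(\gamma)$ is one of the finitely many prime divisors that ramify in the field extension given by $\sum_{l\ne i}a_l$. Consequently $Z-a_i(\gamma)$ does not depend on $\gamma$. As this holds for all $i$, the divisor $Z$ is invariant under $G_1$, which is impossible. By purity $G$ is an unramified cover, hence a group isogenous to $G_1$. The map $a$ lifts to $G$ because $\Gamma^0$ is normal, and properties 1 and 2 hold.

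Finally, the critical set of $a$ is the common zero set of the $n$ maximal minors of $(\theta_{ij})_{j\ge2}$. The $i$th minor is nonzero and does not involve $\Gamma_i$. A prime divisor contained in all these zero sets would be independent of every factor of $\Gamma^0$, which is again impossible.
\end{proof}

By (B), logarithmic type therefore implies \eqref{log} on $C_n$ as well. The same construction applies over $\C$ to the level set of a general numerical value of $\cL$. We use it to treat bounded motion.

Suppose that the system is real analytic and that the coordinates $x_i$ and the functions $R_i$ are real on some coordinate patch. By a \emph{Liouville torus} we mean a compact regular component of a real level set of $(\cL_1,\dots,\cL_n)$ that passes over this patch, and near which the $\cL_j$ and $f_1,\dots,f_{2n-1}$ are analytic.

\begin{lemma}\label{torus}
A system with a Liouville torus is of logarithmic type.
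\end{lemma}

\begin{proof}
Nearby level sets also contain Liouville tori, so we may take a general real value of $\cL$. The group $G_1$ is then defined over $\R$, and $\theta_2,\dots,\theta_n$ identify its real Lie algebra with $\R^{n-1}$.

Start at a general point of the torus over the patch, with image $g\in G_1$. Follow the flows of $\cL_2,\dots,\cL_n$ for times $\tau\in\R^{n-1}$, and let $f(\tau)$ be the resulting value of $(f_1,\dots,f_{2n-1})$. This is an analytic function on $\R^{n-1}$. It is invariant under the projection $\Lambda$ of the period lattice of the torus, and $\Lambda$ spans $\R^{n-1}$. For small $\tau$ the image of the moving point in $G_1$ is $g+\exp\tau$.

A rational function $u$ on $G_1$ is an algebraic constant of the motion. So it satisfies a polynomial equation
\[
Q\big(u(g+\exp\tau),f(\tau)\big)=0
\]
whose leading coefficient in $u$ does not vanish identically in $\tau$. By analytic continuation the equation holds for all $\tau$. Apply this to the coordinates $u$ of an affine chart. For almost every $\tau$, the set $g+\exp(\tau+\Lambda)$ is then finite.

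It follows that $\exp\Lambda$ is finite, so the identity component $\exp\R^{n-1}$ of $G_1(\R)$ is compact. The maximal vector subgroup of $G_1$ is closed and defined over $\R$, and must therefore be trivial. By (B) the $\theta_{ij}$ with $j\ge2$ have at most simple poles for this value of $\cL$. As the value is general, \eqref{log} follows.
\end{proof}

We need one standard property of semi-abelian varieties, and include its proof.

\begin{lemma}\label{affine}
Let $\Theta$ be an effective divisor on a semi-abelian variety $G$. If $\cO(G\setminus\Theta)$ has transcendence degree $\dim G$, then $G\setminus\Theta$ is affine.
\end{lemma}

\begin{proof}
The group $G$ is the torus bundle associated with numerically trivial line bundles $M_1,\dots,M_r$ on an abelian variety $T$. Compactify it to the fibre product $\pi\colon\overline G\to T$ of the bundles $\mathbb P(\cO\oplus M_l)$. The divisors at infinity $D_1,\dots,D_r$ are nef.

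Let $D$ be the closure of $\Theta$ plus the whole boundary, and write $D\sim\pi^*\lambda+\sum b_lD_l$. The hypothesis says that $D$ is big, so certainly $b_l\ge0$. The sheaf $\pi_*\cO(mD)$ is a sum of $\prod(mb_l+1)$ line bundles numerically equivalent to $m\lambda$. Each has $O(m^{\dim T})$ sections, and only $O(m^{\dim T-1})$ if $\lambda$ is not ample. Bigness thus forces $\lambda$ to be ample and all $b_l$ to be positive. Now $\pi^*\lambda+\varepsilon\sum D_l$ is ample for small $\varepsilon>0$, and adding nef divisors shows that $D$ is ample. Its complement is $G\setminus\Theta$.
\end{proof}

\section{Structure of systems of logarithmic type}

In this section the system is of logarithmic type and $\delta$ is given by \eqref{delta}. We verify the hypothesis of Theorem~\ref{criterion}, treating separately the valuations that are trivial on $\C(\cL)$ and those that are not.

\begin{lemma}\label{horizontal}
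There is a finite set $F\subset\cA_0$ such that no valuation of $\cK_0$ that is trivial on $\C(\cL)$ and nonnegative on $F$ is polar.
\end{lemma}

\begin{proof}
Take $2n-1$ independent elements of $\cA_0$. By Proposition~\ref{group} they are rational functions on $G$. Let $\Theta$ be the union of their polar divisors. By Lemma~\ref{affine}, $G\setminus\Theta$ is affine. We claim that every $u\in\cO(G\setminus\Theta)$ is a $k$-linear combination of elements of $\cA_0$.

The ring $kK[\mathbf p]$ generated by $k$ and $K[\mathbf p]$ is the localization of $\cO(\Gamma^0)$ obtained by adjoining $K$. Indeed, it is contained in that localization and has the same field of fractions, and the localization is integral over it. It is also normal, being the ring of a component of the geometric generic fibre of $\Spec K[\mathbf p]\to\Spec\C[\cL]$.

The poles of $u\circ a$ on $\Gamma^0$ lie in $a^{-1}(\Theta)$. By property 3 each component of $a^{-1}(\Theta)$ dominates a component of $\Theta$. It is thus a pole of one of the chosen symmetries, and is removed by the localization. Hence $u\in kK[\mathbf p]$.

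Put $k_1=k\cap K(\mathbf p)$, and let $S$ be the localization of $K[\mathbf p]$ at the nonzero elements of $\C[\cL]$. Since $S$ is normal it contains $k_1$, and $kK[\mathbf p]=k\otimes_{k_1}S$. The operator $\{\cH,\cdot\}$ is $k_1$-linear, and its kernel in $S$ is $\C(\cL)\cA_0$. Its kernel in $kK[\mathbf p]$ is therefore $k\cA_0$, which proves the claim.

Choose $F$ so that its $k$-span contains generators of $\cO(G\setminus\Theta)$. A valuation as in the statement extends to a valuation of $k(G)$ over $k$ that is nonnegative on this ring. The extension has a centre on the smooth variety $G$, where $\theta_2\wedge\dots\wedge\theta_n$ is regular. By \eqref{Omega} the valuation is not polar.
\end{proof}

\begin{lemma}\label{vertical}
Let $v$ be a valuation of $\cK_0$ that is nontrivial on $\C(\cL)$ and nonnegative on $\C[\cL,1/\delta(\cH)]$. Then $v$ is not polar.
\end{lemma}

\begin{proof}
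Restrict to the hypersurface of phase space over a general point of $C_n$. The flow is generically transverse to it, so its function field $\cK'$ is a finite extension of $\cK_0$. On this hypersurface
\[
\Omega=\pm\,d\cH\wedge\bigwedge_{i<n}dp_i\wedge dx_i .
\]
By \eqref{ram} we may extend $v$ to $\cK'$. Let $O$ be its valuation ring and $\mathfrak m$ the maximal ideal. Let $\mathcal W$ be the module of 1-forms with logarithmic poles along $v$. It is free of rank $2n-1$ over $O$ and contains $dg/g$ for every $g\ne0$. Its top exterior power is generated by a form with a simple pole, so we must show that $\Omega\in\mathfrak m\bigwedge^{2n-1}\mathcal W$.

For $i<n$ the restriction of $v$ to $\C(C_i)$ is either trivial or centred at a point $P$. Let $t_i$ be any nonconstant function on $C_i$ in the first case, and a local parameter at $P$ in the second. Define $\xi_i$ and $\rho_i$ by \eqref{rho}. Then
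\begin{equation}\label{two}
d\cH\wedge dp_i\wedge dx_i
=d\cH\wedge d\xi_i\wedge\frac{dt_i}{t_i}
=\sum_{j\ge2}\frac{\partial_j\rho_i}{2\xi_i}\;d\cH\wedge d\cL_j\wedge\frac{dt_i}{t_i}.
\end{equation}
There are three cases.

(i) The centre is an irregular point $P$. Since $\delta_P(\cH)$ is a unit of $O$, we have $2v(\xi_i)=v(t_i)\ord_P\rho_i$. Also $v(\partial_j\rho_i)\ge v(t_i)\ord_P\partial_j\rho_i$. By \eqref{log} the coefficients on the right of \eqref{two} lie in $O$.

(ii) The centre is not an irregular point, and $v(\xi_i)<0$. Then $\partial_j\rho_i\in O$ for $j\ge2$, so these coefficients again lie in $O$.

(iii) The centre is not an irregular point, and $\xi_i\in O$. Here we use the middle expression in \eqref{two}. The difference $\rho_i-\rho_i(t_i;\cH,0,\dots,0)$ is a polynomial in the $\cL_j$ with coefficients in $O\cap\C(C_i)$. As $\rho_i=\xi_i^2\in O$, it follows that $\xi_i^2$ is a polynomial in the $\cL_j$ with coefficients in $O_i=O\cap\C(C_i)(\cH)$.

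Thus $\Omega$ is an $O$-linear combination of forms
\begin{equation}\label{term}
d\cH\wedge\bigwedge_{i<n}dg_i\wedge\frac{dt_i}{t_i},
\end{equation}
where $g_i$ is one of the $\cL_j$ in cases (i) and (ii), and $g_i=\xi_i$ in case (iii). Suppose that one of these forms is nonzero modulo $\mathfrak m$. Then its factors are a basis of $\mathcal W/\mathfrak m\mathcal W$.

The differential induces a derivation $O/\mathfrak m\to\mathcal W/\mathfrak m\mathcal W$, since $dg=g\cdot dg/g$. Let $\mathcal U$ be the span in $\mathcal W/\mathfrak m\mathcal W$ of all the $d\cL_j$ and $dt_i/t_i$. The residues of $\cL_1,\dots,\cL_n$ are algebraically dependent, because $v$ is nontrivial on $\C(\cL)$. Therefore
\[
\dim\mathcal U\le(n-1)+(n-1)=2n-2 .
\]
For $g\in O_i$ we have $dg\wedge d\cH\wedge dt_i/t_i=0$, because $\C(C_i)(\cH)$ has transcendence degree two. Since $d\cH$ and $dt_i/t_i$ are independent modulo $\mathfrak m$, this gives $dg\in\mathcal U$. In case (iii) the residue of $\xi_i$ is algebraic over the residues of $O_i$ and the $\cL_j$, so $d\xi_i\in\mathcal U$ too. All $2n-1$ factors of \eqref{term} then lie in $\mathcal U$, a contradiction.
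\end{proof}

\begin{theorem}\label{main}
Consider an algebraic separable superintegrable system of logarithmic type, of any dimension and any order, and let $\delta$ be the polynomial \eqref{delta}. Then $\cA[1/\delta(\cH)]$ is finitely generated. It is Gorenstein with rational singularities, and it is a free module of finite rank over a polynomial ring in $2n-1$ of its elements. In particular $\cA/(\cH-E)$ is finitely generated whenever $\delta(E)\ne0$, and $\cA$ closes polynomially if $\delta$ is constant.
\end{theorem}

\begin{proof}
Let $B$ be generated by the $\cL_j$, by $1/\delta(\cH)$ and by the set $F$ of Lemma~\ref{horizontal}. By Lemmas~\ref{horizontal} and~\ref{vertical} and by \eqref{ram}, no polar valuation of $\cK$ is nonnegative on $B$. So Theorem~\ref{criterion} applies. A Cohen--Macaulay affine domain is projective over any Noether normalization, hence free by the Quillen--Suslin theorem.
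\end{proof}

Combining this with Lemma~\ref{torus} we obtain the following.

\begin{corollary}\label{bounded}
The conclusions of Theorem~\ref{main} hold for every real algebraic separable superintegrable system that has a Liouville torus.
\end{corollary}

\begin{corollary}\label{sphere}
Consider a superintegrable system on the real sphere $S^n$ that is algebraic in the ambient Cartesian coordinates and separates in some orthogonal coordinates. Then $\cA$ closes polynomially, and it is Gorenstein with rational singularities. The same holds in real Euclidean space for separation in ellipsoidal coordinates, or in the radius together with any orthogonal separable coordinates on $S^{n-1}$.
\end{corollary}

\begin{proof}
By \cite{KM86} the orthogonal separable coordinates on a real sphere are obtained by nesting blocks of elliptic coordinates. They are algebraic functions of the Cartesian coordinates. For a coordinate $x$ in a block with distinct parameters $e_0,\dots,e_m$, the coefficients of the separation constants in \eqref{sep} are linear combinations of
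\[
\frac{x^r}{\prod_l(x-e_l)}\quad(0\le r\le m-1),\qquad \frac1{(x-e_s)\prod_l(x-e_l)} .
\]
Multiplied by $dx^2$, these have at most double poles, including at infinity. This property is preserved on passing to a finite cover, such as one that carries the separated potential, which is algebraic by Lemma~\ref{finite}. So there are no irregular points and $\delta=1$.

In Euclidean ellipsoidal coordinates the coefficients of $\cL_2,\dots,\cL_n$ have the first of these forms, with $m=n-1$. In the remaining case we take the radius as $x_n$, so that its curve does not enter \eqref{delta}.
\end{proof}

We now return to the systems of \cite{KKMP}. Their six St\"ackel classes are represented by the sphere system of the Introduction and by five flat space potentials, see \cite{KMP}. The potentials $\alpha(x^2+y^2)$, $\alpha/x^2$ and $\alpha/(x+iy)^2$ separate in polar coordinates, and the angular equation has no irregular points. The potential $\alpha x$ separates in parabolic coordinates. For $\alpha(x+iy)$ one can write $\cH=(p_u^2-p_w^2)/(u-w)+\alpha(u+w)$. In these two cases the first separated equation is, respectively,
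\[
p_u^2=\cL_2+\cH u^2-\tfrac12\alpha u^4,\qquad p_u^2=\cL_2+\cH u-\alpha u^2 .
\]
For $\alpha\neq0$ the only irregular point is $u=\infty$, condition \eqref{log} holds there, and $\delta$ is constant. So Theorem~\ref{main} gives closure of the full symmetry algebra for all six representatives.

\section{A separable system that is not of logarithmic type}

We show that separability alone is not enough for Theorem~\ref{main}. Fix distinct real numbers $e_1,\dots,e_4<-1$. For $-1<x<1$ consider the positive definite geodesic Hamiltonian
\begin{equation}\label{ex}
\cH=p^2+(1+x)k_1^2+(1-x)k_2^2,\qquad p=\frac{p_x}{\phi(x)},\qquad \phi=\sum_{i=1}^4(x-e_i)^{-7/2},
\end{equation}
where $k_1,k_2$ are conjugate to ignorable coordinates $y_1,y_2$. It is orthogonally separable. The choice of $\phi$ is modelled on superintegrable surfaces of revolution \cite{Val}. The obstruction below comes from a nonsplit extension on an elliptic curve, as in the example of Bernstein, Gelfand and Gelfand \cite{BGG}.

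\begin{proposition}\label{example}
The system \eqref{ex} is algebraic and superintegrable, but $\cA[1/\delta(\cH)]$ is not finitely generated for any nonzero polynomial $\delta$.
\end{proposition}

\begin{proof}
\emph{Step 1: the symmetries.} Put $a=k_1^2-k_2^2$, $b=k_1^2+k_2^2$ and $h=p^2+ax$, so that $\cH=h+b$. Define $s,t$ by $y_1dk_1+y_2dk_2=s\,da+t\,db$. Then $\dot x=2p/\phi$, $\dot p=-a/\phi$, $\dot s=x$, $\dot t=1$. Set
\[
\ell_i=h-e_ia,\qquad P=\prod_i\ell_i,\qquad w_i=\frac{p}{\sqrt{x-e_i}},\qquad
S=-2\sum_i\frac{w_i^5/5+aw_i^3/3}{\ell_i^2}.
\]
Regard $S$ as a function of $x,a,h$. From $w_i^2=\ell_i/(x-e_i)-a$ we get $S_x=p\phi$. Hence $Y_a=s+S_a$ and $Y_h=-t+S_h$ are constants of the motion. Multiplied by $k_1k_2P^3$ they are polynomial in the momenta, and with $k_1,k_2,\cH$ they give five independent symmetries.

Every symmetry is polynomial in $\mathbf y$. To see this, note that the symmetries of bounded order form a finite-dimensional space invariant under translations of $\mathbf y$. If the claim failed, there would be a nonzero symmetry $e^{\lambda\cdot\mathbf y}c(x,p,\mathbf k)$ with $\lambda\ne0$. Then $c\exp(-\lambda\cdot\partial_{\mathbf k}S)$, with derivatives taken at fixed $\cH$, would depend only on $\mathbf k$ and $\cH$. Compare two values of $x$. The exponential of a nonconstant algebraic function is not algebraic, so $\lambda\cdot\partial_{\mathbf k}S_x$ would be independent of $\mathbf k$ and $\cH$, which is false.

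Let $\cR$ be the ring of constants of the motion that are polynomial in $p,a,s,t$, with coefficients depending on $x$. By flatness,
\begin{equation}\label{tensor}
\cA[1/k_1k_2]=\cR\otimes_{\C[a]}\C[k_1^{\pm1},k_2^{\pm1}].
\end{equation}
An element of $\cR$ is a polynomial in $Y_a,Y_h$ whose coefficients are constants of the motion $c_0+c_1p$, with $c_0,c_1$ polynomial in $a,h,1/P$. The branch line $h=ax$ of $p$ moves with $x$, so $c_1=0$ and $c_0$ is independent of $x$. Thus $\cR$ consists of the elements of $\C[a,h,1/P,Y_a,Y_h]$ that have no poles on phase space along the $\ell_i=0$. It is graded by the weight for which $a,h$ have weight $2$ and $Y_a,Y_h$ have weight $-1$.

\emph{Step 2: the local conditions.} Write $Y=Y_a\,da+Y_h\,dh$. Near a general point of the line $\ell_i=0$ we have $S=\pm\sigma+(\text{holomorphic})$, according to the sign of $p$, where $\sigma=\frac4{15}(-a)^{5/2}\ell_i^{-2}$. Take local coordinates $(f,a)$ with $\sigma=-1/(2f^2)$, and write $Y=Y_f\,df+U\,da$. The condition at $\ell_i$ is regularity after both substitutions $Y_f=\zeta\pm f^{-3}$, with $\zeta$ and $U$ free.

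Put $Z=f^3Y_f$ and $W=(Z^2-1)/f^3$. After substitution they are regular, and reduce at $f=0$ to $\pm1$ and $\pm2\zeta$. The products $U^lW^m$ and $U^lZW^m$ form a basis of the polynomials in $Y$ with meromorphic coefficients. Their reductions on the two sheets together are linearly independent. So they form a basis, over holomorphic functions, of the expressions that satisfy the condition. Their leading terms in $Y$ are $f^{3\lceil r/2\rceil}Y_f^rU^l$.

Identify linear functions of $Y$ with vector fields on the $(a,h)$ plane. The fields
\[
\epsilon=aY_a+hY_h,\qquad \chi=P_hY_a-P_aY_h
\]
are a basis of the fields tangent to $P=0$. Locally $\epsilon=-\frac14fY_f+aU$. The field $U$ kills $\sigma$, so it is a unit times $\chi+\gamma_i\epsilon$, where $\gamma_i=-2\chi(\log\sigma)$. On $\ell_i=0$ we have $\chi=\mu_i\epsilon$ with $\mu_i=a^2\prod_{j\ne i}(e_i-e_j)$. Since $\chi(P)=0$, we also have $\chi(\ell_i)/\ell_i=-3\mu_i$ there. Hence
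\begin{equation}\label{gamma}
\gamma_i=-17\mu_i\quad\text{on }\ell_i=0 .
\end{equation}

\emph{Step 3: the leading terms.} Fix a weight $e$ and a degree $d\equiv e\pmod 2$ in $Y$, and put $\kappa=(e-5d)/2$. The expressions of weight $e$ and degree at most $d$ that satisfy the local conditions are the sections of a vector bundle $\mathcal F_d$ on the projective line with coordinates $(a:h)$. Their leading terms form the bundle $\mathcal G_d=\mathcal F_d/\mathcal F_{d-2}$. Let $\mathcal E$ be the bundle of leading terms whose condition at $\ell_i$ is membership in the span of the
\[
f^{\lceil r/2\rceil}\epsilon^r(\chi+\gamma_i\epsilon)^{d-r},\qquad 0\le r\le d .
\]
By Step 2, $P\,\mathcal E(-4)\subset\mathcal G_d\subset\mathcal E$.

Write a leading term as $\sum g_m\chi^m\epsilon^{d-m}$, so that $\deg g_m=\kappa+2(d-m)$. For a section of $\mathcal E$ the nonzero $g_m$ of largest index is divisible by $P^{\lceil(d-m)/2\rceil}$. So $\mathcal E$ has a filtration with $d+1$ quotients, equal to $\cO(\kappa)$ for $d-m$ even and to $\cO(\kappa-2)$ for $d-m$ odd. We draw three conclusions.

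(a) If $\kappa<0$, there are no nonzero global sections.

(b) If $\kappa=0$, the global sections form a space of dimension at most one. Indeed, after scaling, the coefficient of largest index is $g_m=P^l$ with $d-m=2l$. Suppose that $m\ge1$. The local condition says that $g_{m-1}-m\gamma_iP^l$ vanishes to order $l+1$ on $\ell_i=0$. So $g_{m-1}=mP^lg$, where $g$ is a quadratic form equal to $\gamma_i$ on each of the four lines. Lagrange interpolation gives
\[
\sum_i\frac{g(1,e_i)}{\prod_{j\ne i}(e_i-e_j)}=0,
\]
whereas \eqref{gamma} makes this sum $-68$. Therefore $m=0$.

(c) If $\kappa=6$, at least $d+1$ independent leading terms come from $\cR$. Indeed, the filtration of $\mathcal E(-4)$ gives $h^0(\mathcal G_d)\ge d+1$. It also gives $H^1(\mathcal G_d)=0$ whenever $\kappa\ge5$. Lowering $d$ by two raises $\kappa$ by five, so $H^1(\mathcal F_{d-2})=0$, and every section of $\mathcal G_d$ lifts.

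\emph{Step 4: conclusion.} The integer $\kappa$ is additive on products of homogeneous elements of $\cR$, and it is nonnegative by (a). So the homogeneous elements with $\kappa\ge c$ span an ideal $\mathfrak a_c$. By (b) the graded pieces of $\cR/\mathfrak a_1$ have dimension at most one. By (c) those of the $\cR/\mathfrak a_1$-module $\mathfrak a_6/\mathfrak a_7$ have unbounded dimension. This module is not finitely generated, so $\cR/\mathfrak a_7$ is not Noetherian.

Choose $E$ with $E\delta(E)\ne0$. The elements $a$ and $h$ have $\kappa=1$, so they are nilpotent in $\cR/\mathfrak a_7$. We may therefore send $k_1$ and $k_2$ to the binomial expansions of $\big((E-h\pm a)/2\big)^{1/2}$, which sends $\cH$ to $E$. By \eqref{tensor} this maps $\cA[1/(k_1k_2\delta(\cH))]$ onto $\cR/\mathfrak a_7$. Hence $\cA[1/\delta(\cH)]$ is not Noetherian.
\end{proof}

\section{Discussion and outlook}

In \cite{KKMP} closure follows from bounds on the number of symmetries of two particular orders. Here it follows from the absence of poles of the Liouville form on the space of trajectories, a condition that refers neither to the order nor to the dimension. For separable systems the condition follows from the order of the poles of the separation differentials, and bounded motion forces those poles to be simple. Proposition~\ref{example} shows that some hypothesis of this kind is needed already for $n=3$.

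One would like to know that every superintegrable system with compact energy surfaces closes polynomially. We have not proved this. We assume separability and algebraic coefficients, and we leave open whether $\delta(\cH)$ ever needs to be inverted for a system of logarithmic type. Theorem~\ref{criterion} does not use separability, so it reduces the question for other algebraic systems to one about the poles of $\Omega$. Our proof also gives no bound on the orders of the generators, and it does not apply to quantum symmetry algebras.

\end{document}
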